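\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\ini}{in}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Koszul pairs of graphs]{Koszul pairs of graphs: filtrations, degenerations and Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the algebra defined by the binomial edge ideal of a pair of connected graphs with $m,n\geq2$ vertices. We show that $R$ is Koszul if and only if its ideal degenerates to a squarefree quadratic monomial ideal. For $m,n\geq3$ this happens if and only if $R$ has a Koszul filtration, which answers a question of Baskoroputro, Ene and Ion. For $m=2$ the degeneration cannot be replaced by a quadratic Gr\"obner basis in any coordinates: over every field there are Koszul binomial edge ideals which are not even LG-quadratic.
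\end{abstract}

\section{Introduction}

Let $S$ be a polynomial ring over a field $K$. A standard graded algebra $R=S/I$ is \emph{Koszul} if $K$ has a linear free resolution over $R$. We will compare several sufficient conditions for this property; see \cite{Co} for background.

The algebra $R$ is \emph{G-quadratic} if $I$ has a quadratic Gr\"obner basis for some coordinates and some monomial order. It is \emph{LG-quadratic} if it is the quotient of a G-quadratic algebra by a regular sequence of linear forms. We say that $I$ \emph{degenerates} to an ideal $M$ if, after a linear change of coordinates with coefficients in $K(t)$, the flat limit of $I$ at $t=0$ is $M$. Initial ideals are a special case. A degeneration preserves the Hilbert series, and the graded Betti numbers of $K$ can only grow. Hence $R$ is Koszul if $I$ degenerates to a quadratic monomial ideal.

A \emph{Koszul filtration} is a family $\F$ of ideals of $R$, generated by linear forms, which contains $0$ and the graded maximal ideal, and in which every nonzero member $I$ has a predecessor $I'\in\F$ such that $I'\subsetneq I$, the module $I/I'$ is cyclic, and $I':I\in\F$. It is \emph{monomial} if its members are generated by variables. An algebra with a Koszul filtration is Koszul \cite{CTV}, but a G-quadratic algebra need not have one \cite{BNTW}.

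\medskip

Let $G_1,G_2$ be connected graphs on $[m]$ and $[n]$, and let $S=K[x_{ij}:i\in[m],j\in[n]]$. The ideal $J_{G_1,G_2}$ of \cite{EHHQ} is generated by the $2$-minors of $(x_{ij})$ whose rows form an edge of $G_1$ and whose columns form an edge of $G_2$. The pair is called Koszul if $R=S/J_{G_1,G_2}$ is. For $m=2$ we denote the two rows by $(x_v)$ and $(y_v)$ and obtain the binomial edge ideal $J_G$, generated by the $f_{uv}=x_uy_v-x_vy_u$ with $uv\in E(G)$.

For $m,n\geq3$, Baskoroputro, Ene and Ion \cite[Theorem 3.1]{BEI} proved that the pair is Koszul if and only if one graph is complete and the other is closed, and that this is equivalent to the existence of a quadratic Gr\"obner basis in the given coordinates. They asked whether $R$ then has a Koszul filtration \cite[Question 3.4]{BEI}. Such filtrations are known for two complete graphs \cite{HHR}, and for closed graphs when $m=2$; see \cite[Theorem 7.55]{HHO} and \cite{BNTW}.

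For $m=2$, LaClair, Mastroeni, McCullough and Peeva \cite[Theorem 1.1]{LMMP} proved that $J_G$ is Koszul if and only if $G$ is chordal, claw-free and tent-free. Their proof is homological. If $G$ is not closed, then $J_G$ has no quadratic Gr\"obner basis in the given coordinates \cite{CR}. This does not rule out other coordinates.

\medskip

In Theorem~\ref{main} we show that, for all $m,n\geq2$, the following statements are equivalent:
\begin{itemize}
\item[(i)] the pair $(G_1,G_2)$ is Koszul;
\item[(ii)] $G_1$ is complete and $G_2$ is closed, or $G_1$ is an edge and $G_2$ is tree-closed, or vice versa;
\item[(iii)] $J_{G_1,G_2}$ degenerates to a squarefree quadratic monomial ideal.
\end{itemize}
For $m,n\geq3$ they are also equivalent to
\begin{itemize}
\item[(iv)] $R$ has a monomial Koszul filtration.
\end{itemize}
The new implications are (ii)$\Rightarrow$(iii) for $m=2$, and (ii)$\Rightarrow$(iv). Condition (iv) does not extend to $m=2$ (Proposition~\ref{nofiltration}).

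One would like to strengthen (iii) to ``$R$ is G-quadratic'', so that the equivalence of \cite{BEI} would hold in the whole range after a change of coordinates. Theorem~\ref{notLG} shows that this is false over every field, and that it remains false for ``LG-quadratic''. Conca \cite{Co} gave a Koszul algebra which fails to be LG-quadratic because of its Hilbert series. By (iii), the Hilbert series cannot detect our examples.

The paper has three further sections. Section~\ref{one} introduces tree-closed graphs and describes them by forbidden subgraphs. Section~\ref{two} contains the equivalences above, and Section~\ref{three} the examples which are not LG-quadratic.

\section{A combinatorial characterization of tree-closed graphs}\label{one}

A graph $G$ is \emph{closed} if its vertices can be ordered so that $v$ lies between $u$ and $w$ for every induced path $u,v,w$. We call $G$ \emph{tree-closed} if there is a tree $\T$ whose edges are the vertices of $G$, such that for every induced path $u,v,w$ of $G$ the edge $v$ separates $u$ from $w$ in $\T$. Closed graphs are those for which $\T$ can be taken to be a path.

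The \emph{claw} is $K_{1,3}$. The \emph{net} consists of a triangle $a_1,a_2,a_3$ and pendant edges $a_ib_i$. The \emph{tent} consists of a triangle and, for each of its edges, a further vertex adjacent to both ends. A connected graph is closed if and only if it is chordal and has no induced claw, tent or net \cite[Theorem 2.2]{BEI}. The decomposition used below is in the spirit of the compositions of interval strips of Chudnovsky and Seymour \cite{ChS}.

\begin{Theorem}\label{tree}
A connected graph $G$ is tree-closed if and only if it is chordal, claw-free and tent-free.
\end{Theorem}

\begin{proof}
Let $G$ be tree-closed. The center of a claw cannot separate its three leaves pairwise. In an induced cycle of length at least four, every vertex would separate its two neighbors. In a tent, every vertex of the inner triangle would separate the other two. Both are impossible, as one sees at an end edge of the subtree spanned by these vertices.

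For the converse we use induction on the number of vertices. We may assume that $G$ is not closed, so it has an induced net. Let $C$ consist of $a_1,a_2,a_3$ and their common neighbors.

Suppose that $v\notin C$ is adjacent to $a_1$ and $a_2$. Then $v$ is adjacent to $b_1$ and $b_2$, since there is no claw at $a_1$ or $a_2$. These five vertices and $a_3$ induce a tent. Thus a vertex outside $C$ is adjacent to at most one $a_i$. A vertex of $C$ is adjacent to at most one $b_i$, for otherwise it is the center of a claw such as the one with leaves $b_1,b_2,a_3$. Two nonadjacent vertices of $C$ would therefore both miss some $b_i$ and give a claw at $a_i$. Hence $C$ is a clique.

Let $D$ be a component of $G-C$, and let $C_D\subset C$ be its set of neighbors. Some $d\in D$ is adjacent to all of $C_D$. Indeed, if $d$ misses $s\in C_D$, take a shortest path in $D$ from $d$ to a neighbor of $s$. By chordality, its last vertex is adjacent to all neighbors of $d$ in $C_D$, and also to $s$.

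It follows that $C_D$ contains at most one $a_i$, so $b_1,b_2,b_3$ lie in different components. Moreover, the sets $C_D$ are pairwise disjoint. For a vertex of $C_D\cap C_{D'}$ would be the center of a claw with leaves $d,d'$ and some $a_i\notin C_D\cup C_{D'}$.

For each $D$ choose $c\in C\setminus C_D$. By induction, the graph induced on $D\cup C_D\cup\{c\}$ has a tree as in the definition. Contract its edge $c$ to a node. Identify these nodes for all $D$, and attach the remaining vertices of $C$ as pendant edges at the resulting node. The middle vertex of an induced path of $G$ lies in some $D\cup C_D$. At most one end of the path lies outside $D\cup C_D$, and such an end lies in $C\setminus C_D$ and can be replaced by $c$. Hence the new tree has the required property.
\end{proof}

\section{Koszul pairs of graphs}\label{two}

\begin{Theorem}\label{main}
Let $G_1,G_2$ be connected graphs on $[m],[n]$, where $m,n\geq2$. The following statements are equivalent:
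\begin{itemize}
\item[(i)] the pair $(G_1,G_2)$ is Koszul;
\item[(ii)] $G_1$ is complete and $G_2$ is closed, or $G_1$ is an edge and $G_2$ is tree-closed, or vice versa;
\item[(iii)] $J_{G_1,G_2}$ degenerates to an ideal generated by squarefree quadratic monomials.
\end{itemize}
If $m,n\geq3$, they are also equivalent to:
\begin{itemize}
\item[(iv)] $R$ has a monomial Koszul filtration.
\end{itemize}
\end{Theorem}

\begin{proof}
Each of (iii) and (iv) implies (i). The implication (i)$\Rightarrow$(ii) is contained in \cite[Theorem 3.1]{BEI} if $m,n\geq3$. Otherwise it follows from Theorem~\ref{tree}, because a Koszul graph is chordal, claw-free and tent-free \cite{EHH,LMMP}.

\subsection*{Proof of (ii)$\Rightarrow$(iii)}
If one graph is complete and the other is closed, the generating minors form a Gr\"obner basis \cite[Theorem 1.3]{EHHQ}. It remains to treat $J_G$ for a tree-closed graph $G$ on $[n]$.

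Fix a root node of $\T$. Write $u\preceq v$ if $u$ lies on the path from the root to $v$, including $v$ itself. Let $M$ be generated by the following monomials, one for each $uv\in E(G)$:
\begin{equation}\label{M}
x_uy_v\ \text{ if }u\prec v,\qquad y_uy_v\ \text{ if $u$ and $v$ are incomparable}.
\end{equation}
For complete graphs, these are the tree ideals of Cartwright and Sturmfels \cite{CS}, which were realized as limits in \cite{CHSW}. We adapt that idea. Put
\[
r_v=(n+1)\,|\{u:u\preceq v\}|,\qquad c_v=\sum_{u\preceq v}t^{\,r_u-u}.
\]
The substitution $x_v\mapsto c_vy_v+t^{r_v}x_v$ sends $f_{uv}$ to
\[
(c_u-c_v)y_uy_v+t^{r_u}x_uy_v-t^{r_v}x_vy_u.
\]
If $u\prec v$, then $r_v$ and the order of $c_u-c_v$ in $t$ both exceed $r_u$. If $u,v$ are incomparable, this order is less than $\min(r_u,r_v)$. After scaling we thus obtain quadrics $F_{uv}$ over $O=K[t]_{(t)}$ which reduce modulo $t$ to the monomials \eqref{M}.

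The monomials of two edges $uv,vw$ share a variable only if $u$ and $w$ lie on the same side of $v$, and then $uw\in E(G)$. So the syzygies of $M$ are generated by Koszul relations and by linear relations among the three monomials of a triangle. These three monomials form the edge ideal of a path or of a triangle, and have exactly two independent linear relations. The three corresponding quadrics $F$ have two independent linear relations over $K(t)$. Their linear relations over $O$ form a direct summand of a free module, and therefore map onto those of the monomials. Thus all syzygies of $M$ lift. Hence $O[x,y]/(F_{uv})$ is flat over $O$, and $J_G$ degenerates to $M$.

\subsection*{Proof of (ii)$\Rightarrow$(iv)}
Let $G_1$ be complete and $G_2$ closed. We may label $G_2$ so that, for each $a$, the vertex $a$ and its larger neighbors form an interval $[a,b_a]$ which is a clique \cite[Theorem 2.1]{BEI}. Let $Z_a\subset R$ be generated by all variables in the columns $1,\dots,a-1$. For $a\in[n]$, $k\in[m]$ and $j\in[a,b_a]$ put
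\begin{align*}
I(a,k)&=Z_a+(x_{1a},\dots,x_{ka}),\\
I(a,k,j)&=Z_a+(x_{iu}:i<k,\ a\leq u\leq b_a)+(x_{ka},\dots,x_{kj}),
\end{align*}
and set $I(a,0)=I(a,0,b_a)=Z_a$. This family contains $Z_1=0$ and the maximal ideal $I(n,m)$, and $Z_a=I(a-1,m)$ for $a>1$.

Omitting $x_{ka}$ from $I(a,k)$ gives $I(a,k-1)$. Omitting $x_{kj}$ from $I(a,k,j)$ gives an ideal $I'$, which is $I(a,k,j-1)$ if $j>a$ and $I(a,k-1,b_a)$ if $j=a$. We apply Lemma~\ref{colon} below to the graph induced on $[a,n]$, first with $v=a$, $W=\emptyset$, and then with $v=j$, $W=[a,j-1]$. It gives
\[
I(a,k-1):x_{ka}=I(a,k-1,b_a),\qquad I':x_{kj}=I(j,k-1,b_j).
\]
So the family is a Koszul filtration.
\end{proof}

We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$.

\begin{Lemma}\label{colon}
Let $R=S/J_{K_m,G}$, let $v$ be a vertex of $G$, and let $k\in[m]$. Let $W\subset N(v)$ be such that $N(v)\setminus W$ is a clique. Let $I^+$ be generated by all variables in the columns of $W$ and by the $x_{iu}$ with $i<k$, $u\in N[v]$. If an ideal $I\subset I^+$ contains $x_{iv}$ for all $i<k$ and $x_{kw}$ for all $w\in W$, then $I:x_{kv}=I^+$.
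\end{Lemma}

\begin{proof}
The relations $x_{kv}x_{iu}=x_{iv}x_{ku}$ for $u\in N(v)$ give $x_{kv}I^+\subset I$. It remains to show that $x_{kv}$ is regular on $R/I^+$. After deleting $W$, we may assume that $W=\emptyset$ and that $N[v]$ is a clique.

The distinct monomials of $R$ form a $K$-basis. The \emph{support} of a monomial is the subgraph induced on the columns which occur in it. The relations exchange row indices between adjacent columns. Hence a monomial of $R$ is determined by, and determines, its column degrees and the multiset of row indices on each component of its support. At most one component meets the clique $N[v]$, and the monomial lies in $I^+$ exactly when such a component carries a row index less than $k$. Multiplication by $x_{kv}$ adds the column $v$ and the row index $k$ to this component, or creates it, and leaves the other components unchanged. So it maps the monomials outside $I^+$ injectively to monomials outside $I^+$.
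\end{proof}

The hypothesis $m,n\geq3$ is needed for (iv).

\begin{Proposition}\label{nofiltration}
Let $G$ consist of a clique $H$, partitioned into pairs $A_1,\dots,A_4$, and of vertices $b_1,\dots,b_4$ with $N(b_i)=A_i$. Then $S/J_G$ is Koszul, but it has no monomial Koszul filtration.
\end{Proposition}

\begin{proof}
The graph is tree-closed, with a tree having four legs, so it is Koszul. Suppose that $\F$ is a monomial Koszul filtration. An ideal \emph{meets} a vertex if it contains one of its variables, and \emph{contains} the vertex if it contains both. Each nonzero member of $\F$ arises from its predecessor $I'$ by adding a variable, say $x_v$; the case of $y_v$ is symmetric. The quotient $I':x_v$ is generated by variables. Inspection in degree two shows that these are the variables of $I'$ and the $y_u$ with $u\in N(v)$ such that $x_u\in I'$ or $y_v\in I'$. The quotient also contains $f_{uw}$ for all $u,w\in N(v)$.

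Let $\F_0$ consist of the members which meet neither $b_3$ nor $b_4$. No member of $\F_0$ meets $A_3\cup A_4$. Otherwise a minimal such member arises by adding a variable at, say, $v\in A_3$. For $w\in A_4$, the quotient then contains $f_{b_3w}$ without meeting $b_3$ or $w$, which is impossible. It follows that $\F_0$ is closed under predecessors and under the associated quotients.

We now exclude four possibilities in turn, each time looking at the quotient attached to a minimal example in $\F_0$.
\begin{itemize}
\item No member contains a vertex of $H$, since the quotient would meet $A_3$.
\item No member contains $x_u,x_v$, or $y_u,y_v$, for distinct $u,v\in H$, since the quotient would contain $u$ or $v$.
\item No member contains $b_i$, since the quotient would contain two such variables from $A_i$.
\item No member meets $A_i$ for $i\leq2$, since the quotient would contain $f_{b_iw}$ for $w\in A_3$, and hence would contain $b_i$.
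\end{itemize}
So a member of $\F$ which meets at most two of the $b_i$ has at most two generators.

A member with three generators therefore has one variable at each of three $b_i$. We may assume that it contains $x_{b_1}$ and $x_{b_2}$, and that in its chain of predecessors $x_{b_2}$ is added to an ideal $I'$ containing $x_{b_1}$. The quotient $I':x_{b_2}$ has no new variables. But it contains $y_{b_1}y_{a_1}y_{a_2}\notin I'$, where $a_i\in A_i$. This is a contradiction.
\end{proof}

\section{Koszul graphs which are not LG-quadratic}\label{three}

Let $T$ be a tree with $\kappa\geq3$ edges and no node of degree two, rooted at an inner node. A \emph{strip} is the graph on $[N]$ in which $i$ and $j$ are adjacent when $0<|i-j|\leq2$. Take one strip for each edge of $T$. Assign its pair $\{1,2\}$ to the end nearer to the root, and its pair $\{N-1,N\}$ to the other end. At every inner node of $T$, make the union of the assigned pairs a clique. We call the resulting graph $G_N(T)$.

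Subdividing each edge of $T$ into $N$ edges shows that $G_N(T)$ is tree-closed. So it is Koszul over every field.

\begin{Theorem}\label{notLG}
Fix $T$, let $N$ be a sufficiently large odd integer, and let $G=G_N(T)$. For any field $K$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $S/J_G$ is LG-quadratic;
\item[(ii)] $S/J_G$ is G-quadratic;
\item[(iii)] $T$ is a star, and its number of leaves is at most $|\PP^1(K)|$.
\end{itemize}
\end{Theorem}

In particular, if $T$ has two inner nodes, then $S/J_G$ is not LG-quadratic over any field. If $T$ is the star with four leaves, it is LG-quadratic exactly when $K\neq\mathbb F_2$.

We write $J=J_G$, $Q=J_2$ and $n=\kappa N$. Let $M$ be the ideal \eqref{M}, which has the same Hilbert series as $J$. The implication (ii)$\Rightarrow$(i) is trivial.

\subsection*{Proof of (iii)$\Rightarrow$(ii)}
For each strip choose a basis $\xi,\eta$ of $K^2$ of determinant one, such that the vectors $\eta$ of different strips are not proportional. Replace each column of the strip by $x_v\xi+y_v\eta$. This fixes $f_{uv}$ when $u,v$ lie in the same strip. Otherwise the new $f_{uv}$ contains the monomial $y_uy_v$. Order the monomials of each degree first by their degree in the $y$'s, and then lexicographically with $x_1>x_2>\cdots$ on each strip. The initial monomials of the $f_{uv}$ generate $M$, so they generate $\ini(J)$.

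\subsection*{Proof of (i)$\Rightarrow$(ii)}
Let $J'\subset S[u_1,\dots,u_r]$ have a quadratic Gr\"obner basis in some coordinates. Suppose that the $u_i$ form a regular sequence modulo $J'$, with quotient $S/J$. Then $J'$ is generated by quadrics
\[
f_e+\sum_iu_i\varphi_i(f_e)+q_e(u),\qquad e\in E(G),
\]
with linear maps $\varphi_i:Q\to S_1$, and all syzygies of $J$ lift. Hence, for each triangle $v,w,w'$, every $\varphi=\varphi_i$ satisfies
\[
x_v\varphi(f_{ww'})-x_w\varphi(f_{vw'})+x_{w'}\varphi(f_{vw})\in J.
\]
The homogeneous components of $\varphi$ for the column grading satisfy the same condition. They are of two types.

In the first type only one $\varphi(f_e)$ is nonzero. This is impossible, because $e$ lies in a triangle and $J$ contains no product of two nonzero linear forms. In the second type there is a vertex $v$ such that $\varphi(f_{vw})=a_wx_w+b_wy_w$ for $w\in N(v)$, and $\varphi$ kills the other generators. The condition says that $(a_w,b_w)=(a_{w'},b_{w'})$ for adjacent $w,w'\in N(v)$. Since $N(v)$ is connected, this component is a constant combination of $\partial/\partial x_v$ and $\partial/\partial y_v$.

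After translating the variables of $S$ by linear forms in $u$, we may therefore assume that all $\varphi_i$ vanish. Lifting the relation of a triangle then gives $x_vq_{ww'}-x_wq_{vw'}+x_{w'}q_{vw}=0$, so all $q_e$ vanish. Thus $J'=JS[u]$. Choose a basis of $S_1$ with distinct initial variables, and order the monomials in this basis by their initial monomials. Then $\ini(J)$ is identified with an ideal whose extension is contained in $\ini(J')$. The two have the same Hilbert series, so they are equal, and $\ini(J)$ is quadratic.

\subsection*{Preparations for (ii)$\Rightarrow$(iii)}
From now on we fix coordinates and a monomial order for which $\ini(J)$ is generated by quadrics. We view the set $\Gamma=\ini(Q)$ as a graph on the new variables, possibly with loops. Let $\widetilde\Gamma$ be its polarization, in which each loop is replaced by a pendant edge and isolated vertices are discarded. The symbols $O(1)$ and $o(N)$ refer to bounds which depend only on $T$.

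For a space $U$ of quadrics, let $\sigma(U)$ be the dimension of its space of linear syzygies. Then $\sigma(\ini U)\geq\sigma(U)$. By Buchberger's criterion, equality implies that $\ini U$ generates the initial ideal of $(U)$. For an induced subgraph $H$ of $G$, let $Q_H$ be the span of its binomials. The column grading shows that the linear syzygies of $Q_H$ are those of the triangles of $H$, two for each triangle.

We first use the Hilbert series to show that $\Gamma$ looks like a path almost everywhere. We then show that the two sides of most separating edges of $G$ contribute separately to $\Gamma$.

The graph of $M$ has, for each strip, the path $y_2,x_1,y_3,x_2,\dots,y_N,x_{N-1}$ and two further vertices $y_1,x_N$. At each inner node of $T$ there are pairs $\{y_1,y_2\}$ or $\{x_{N-1},x_N\}$, one from each incident strip, and vertices from different pairs are adjacent. Let $I(M;s)=\sum s^{|U|}$, where $U$ runs over the independent sets of this graph.

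\begin{Lemma}\label{roots}
Every complex root of $I(M;s)$ has multiplicity $O(1)$, and $I(M;-1/2)\neq0$.
\end{Lemma}

\begin{proof}
Let $p_k$ be the independence polynomial of the path with $k$ vertices, so that $p_k=p_{k-1}+sp_{k-2}$. Sort the independent sets by their intersection with the pairs. This writes $I(M;s)$ as a sum of $O(1)$ products. Each is a polynomial of bounded degree times one factor $p_{2N-a}$, $3\leq a\leq6$, for each strip. For $s=-q/(1+q)^2$ we have
\[
p_k=\frac{1-q^{k+2}}{(1-q)(1+q)^{k+1}}.
\]
Multiplying $I(M;s)$ by $(1-q)^\kappa$ and by a suitable power of $1+q$ therefore gives a polynomial in $q$ with $O(1)$ terms. By the Vandermonde determinant, a polynomial with $r$ terms has no nonzero root of multiplicity $r$ or more. Every $s\neq0$ comes from some $q\neq0,-1$, and the first claim follows.

Now let $s=-1/2$. Then $p_k=0$ exactly when $k\equiv2\pmod4$. As $N$ is odd, $p_{2N-4}=0$ and $p_{2N-6}=2p_{2N-5}\neq0$. A \emph{branch} $B$ consists of an edge of $T$ and all edges beyond it. Consider the independent sets on the variables of its strips. Let $F_B$ and $F_B^+$ be the sums over those which avoid, respectively meet, the pair $\{y_1,y_2\}$ of its first strip. Let $F_B^-$ be the sum over those which avoid $y_1,y_2,x_1$. Then $F_B^+=-F_B/2-F_B^-/4$. We claim that $F_B\neq0$ and $F_B^+=-|B|F_B/2$, or equivalently $F_B^-=2(|B|-1)F_B$.

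If $|B|=1$, then $F_B=p_{2N-3}/2$ and $F_B^-=p_{2N-4}/2=0$. Otherwise let $\Pi$ be the product of the $F_{B'}$ over the branches $B'$ which start at the far end of the first edge. Distinguishing whether $x_{N-1}$ is chosen gives
\[
F_B=ap_{2N-4}+bp_{2N-5},\qquad F_B^-=ap_{2N-5}+bp_{2N-6}.
\]
Here $b=s(1+s)\Pi=-\Pi/4$, and by induction $a=(1+s-(|B|-1)/2)\Pi=(2-|B|)\Pi/2$. This proves the claim. At the root we obtain $I(M;-1/2)=(1-\kappa/2)\prod F_B\neq0$, where the product is over the branches starting there.
\end{proof}

Call an edge $ab$ of $\Gamma$ \emph{ordinary} if there are four distinct vertices $a',a,b,b'$ such that the edges meeting $ab$ are exactly $a'a$, $ab$, $bb'$, and $a'b'\notin\Gamma$.

\begin{Lemma}\label{ordinary}
Every edge of $\Gamma$ meets another edge, and all but $o(N)$ edges are ordinary.
\end{Lemma}

\begin{proof}
Let $\widetilde\Gamma$ have $\nu$ vertices, $\mu$ edges, $c$ components and $\tau$ triangles. Polarization preserves the numerator of the Hilbert series. Hence
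\[
I(M;s)=(1+s)^{2n-\nu}\,I(\widetilde\Gamma;s).
\]
By Lemma~\ref{roots}, we have $\nu\geq2n-O(1)$, and no component of $\widetilde\Gamma$ is a single edge, whose polynomial is $1+2s$. The polynomial of a graph with an edge has a root other than $-1$. So any fixed graph occurs only $O(1)$ times as a component. Since $\mu=|E(G)|=2n+O(1)$, it follows that $c=o(N)$.

As $\nu\leq\mu+c$, both $|\mu-\nu|$ and the cycle rank $\mu-\nu+c$ are $o(N)$. The set $\Theta$ of vertices lying in triangles has size $o(N)$, because it is covered by any basis of the span of the triangles in the cycle space.

Let $d_v$ be the degree of $v$ in $\widetilde\Gamma$. The graph $G$ has $n+O(1)$ triangles, so
\[
\sum_v\binom{d_v}2-\tau=\sigma(\Gamma)=\sigma(Q)=2n+O(1).
\]
Thus $\sum_v(d_v-1)(d_v-2)/2=\tau+o(N)$. Using $\tau\leq\sum_{v\in\Theta}d_v(d_v-1)/6$, we get
\[
\sum_{v\notin\Theta}\frac{(d_v-1)(d_v-2)}2+\sum_{v\in\Theta}\frac{(d_v-1)(d_v-3)}3\leq o(N).
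\]
Together with $|\Theta|=o(N)$, this gives $\sum_{d_v\geq3}d_v=o(N)$. Since $\sum_v(d_v-2)=2(\mu-\nu)$, there are also only $o(N)$ leaves. An edge is ordinary if its ends and their neighbors all have degree two, unless its component is a cycle of length three or four. The lemma follows.
\end{proof}

We say that a functional $\omega\in Q^*$ \emph{starts at} $e\in\Gamma$ if it vanishes on the quadrics with initial monomial smaller than $e$, but not on those with initial monomial $e$. It is \emph{supported on} a set $U\subset V(G)$ if $\omega(f_{uv})=0$ unless $u,v\in U$.

\begin{Lemma}\label{far}
Let $U_1,U_2\subset V(G)$ have distance at least three in $G$. Then functionals $\omega_1,\omega_2$ supported on $U_1,U_2$, respectively, cannot start at the same edge.
\end{Lemma}

\begin{proof}
Regard $S_2^*$ as the space of symmetric tensors in the tensor algebra of $S_1^*$. The Koszul dual $R^!$ of $R=S/J$ is the quotient of this tensor algebra by the ideal $(Q^\perp)$. Thus $Q^*=S_2^*/Q^\perp$ lies in $R^!_2$. The functional dual to $f_{uv}$ is $x_u^*y_v^*+y_v^*x_u^*$, and dual variables of distinct nonadjacent vertices anticommute in $R^!$.

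Let $\zeta\in S_1^*$. Write $\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ involves the vertices within distance one of $U_1$ and $\zeta_2$ involves the others. Then $\omega_2$ commutes with $\zeta_1$, and $\omega_1$ commutes with $\zeta_2$ and $\omega_2$. So, for ordinary commutators,
\begin{equation}\label{comm}
[\omega_1,[\zeta,\omega_2]]=0\quad\text{in }R^!.
\end{equation}

Grade the words in the new dual variables by the corresponding commutative monomials. For an element of the tensor algebra, consider its lowest part with respect to the monomial order. The lowest parts of the elements of $Q^\perp$ span $\Gamma^\perp$. The algebras $R$ and $S/\ini(J)$ are Koszul with equal Hilbert series, so their duals have equal Hilbert series. Hence the lowest part of every element of $(Q^\perp)$ lies in $(\Gamma^\perp)$.

Suppose that both $\omega_i$ start at $e=ab$. Then, up to scalars, they have representatives in $S_2^*$ with lowest part $\varepsilon=a^*b^*+b^*a^*$, or $\varepsilon=a^*a^*$ if $a=b$. By Lemma~\ref{ordinary}, we may assume that there is an edge $ac$ with $c\neq b$. Taking $\zeta=c^*$ in \eqref{comm}, we find
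\[
2\varepsilon c^*\varepsilon-\varepsilon^2c^*-c^*\varepsilon^2\in(\Gamma^\perp).
\]
The word $b^*a^*b^*a^*c^*$ occurs here with coefficient $-1$. But any two consecutive letters of this word form an edge of $\Gamma$, so it occurs in no element of $(\Gamma^\perp)$.
\end{proof}

A \emph{neck} is an edge $A=\{j,j+1\}$ of a strip, with $2\leq j\leq N-2$. It divides $G$ into a left side $G'$, containing $j-1$, and a right side $G''$, containing $j+2$, with $G'\cap G''=A$. Put
\[
Q'=Q_{G'},\quad Q''=Q_{G''},\quad \Gamma'=\ini(Q'),\quad\Gamma''=\ini(Q''),\quad e_A=\ini(f_A).
\]
We call $A$ \emph{split} if $\Gamma'\cup\Gamma''=\Gamma$ and $\Gamma'\cap\Gamma''=\{e_A\}$, and if two edges from $\Gamma'\setminus\{e_A\}$ and $\Gamma''\setminus\{e_A\}$ can meet only when they form a triangle with $e_A$.

\begin{Lemma}\label{split}
All but $o(N)$ necks are split.
\end{Lemma}

\begin{proof}
Fix a neck $A$. Choose a monic Gr\"obner basis $(g_e)_{e\in\Gamma}$ with $\ini(g_e)=e$, in which $g_{e_A}$ is a scalar multiple of $f_A$. Let $Q_0$ be the span of the other $g_e$. Define $\pi:Q\to Q_0$ by $\pi(Q'')=0$ and $\pi(q)\equiv q\pmod{Kf_A}$ for $q\in Q'$. This is a nonzero idempotent. Every triangle lies in $G'$ or in $G''$. Therefore
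\begin{equation}\label{pi}
\sum\ell_iq_i=0\quad\Longrightarrow\quad\sum\ell_i\pi(q_i)\in(f_A)\qquad(\ell_i\in S_1,\ q_i\in Q).
\end{equation}

Write $\pi(g_e)=\sum_h\pi_{he}g_h$, and extend the monomial order to Laurent monomials. Let $\gamma$ be the largest ratio $h/e$ with $\pi_{he}\neq0$. Since $\pi$ is not nilpotent, $\gamma\geq1$. Put $\delta(e)=\pi_{\gamma e,e}$, which is understood to be zero if $\gamma e\notin\Gamma$. All monomials of $\pi(g_e)$ are at most $\gamma e$, and $\gamma e$ has coefficient $\delta(e)$.

For distinct edges $ab$ and $ac$, write $cg_{ab}-bg_{ac}=\sum\ell_hg_h$ with all $\ini(\ell_hg_h)<abc$, and apply \eqref{pi}. The initial monomial of a nonzero multiple of $f_A$ is divisible by $e_A$. Hence
\begin{equation}\label{delta}
\delta(ab)\neq\delta(ac)\quad\Longrightarrow\quad e_A\text{ divides }\gamma abc.
\end{equation}

Suppose that $\gamma=1$. Then $\pi$ is triangular, so $\delta(e)\in\{0,1\}$. If $\delta(e)=1$, then $e=\ini(\pi g_e)\in\Gamma'$. If $\delta(e)=0$, then $e=\ini(g_e-\pi g_e)\in\Gamma''$. Since $|\Gamma'|+|\Gamma''|=|\Gamma|+1$, the two sets have only $e_A$ in common. By \eqref{delta}, the neck is split.

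Suppose that $\gamma>1$. Choose $e$ with $\delta(e)\neq0$, and put $h=\gamma e$, so that $h\neq e_A$. We claim that $e$ is not ordinary. Otherwise let $a',a,b,b'$ be as in the definition. The monomial $e_A$ cannot divide both $a'h$ and $b'h$. By \eqref{delta} we may thus assume that $\delta(a'a)\neq0$. Then $\gamma aa'$ and $\gamma ab$ are both edges. So $\gamma a$ is a variable, different from $a$, and adjacent to both $a'$ and $b$. It must be $b'$, which contradicts $a'b'\notin\Gamma$.

Let $\omega'(q)$ and $\omega''(q)$ be the coefficients of $g_h$ in $\pi(q)$ and in $q-\pi(q)$. These functionals vanish on $Q''$ and $Q'$, respectively, so they are supported on $G'$ and $G''$. By the maximality of $\gamma$ and since $h>e$, both start at $e$.

We have attached a non-ordinary edge $e$ to every neck which is not split. If $k\geq j+6$, the left side of $\{j,j+1\}$ and the right side of $\{k,k+1\}$ in the same strip have distance at least three. By Lemma~\ref{far}, each $e$ is therefore attached to at most six necks of a strip. Now apply Lemma~\ref{ordinary}.
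\end{proof}

\subsection*{Proof of (ii)$\Rightarrow$(iii)}

{\em Step 1: the edges $e_A$.} For a triangle $\Delta$ of $G$, the graph $\ini(Q_\Delta)$ has three edges and at least two independent linear syzygies. So it is connected.

Let $A$ be split. It lies in two triangles, one on each side. Hence both $\Gamma'$ and $\Gamma''$ contain a further edge meeting $e_A$. By the definition of a split neck, these cannot meet $e_A$ at the same vertex. Thus $e_A$ has a left end $\alpha_A$, at which all other edges belong to $\Gamma'$, and a different right end $\beta_A$, at which all other edges belong to $\Gamma''$.

For any other split neck $B$, the two triangles at $A$ lie on the same side of $B$. They provide further edges at both ends of $e_A$, so $e_B\neq e_A$. Consequently all but $o(N)$ necks are \emph{good}, by which we mean that they are split and that $e_A$ is ordinary. For a good neck, the graphs $\Gamma'\setminus\{e_A\}$ and $\Gamma''\setminus\{e_A\}$ have no common vertex. Moreover,
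\[
\sigma(Q')+\sigma(Q'')=\sigma(Q)=\sigma(\Gamma)\geq\sigma(\Gamma')+\sigma(\Gamma''),
\]
so $\Gamma'$ and $\Gamma''$ generate the initial ideals of $J_{G'}$ and $J_{G''}$.

\medskip
{\em Step 2: vertex covers.} Let $H$ be $G$ or one side of a neck, and let $h$ be its number of vertices. By \cite{HHHKR}, the ideal $J_H$ is the intersection of primes $P_Z$, $Z\subset V(H)$, of height $h+|Z|-c(Z)$. Here $c(Z)$ is the number of components of $H-Z$, and $P_\emptyset$ is the ideal of all $2$-minors. Since $H$ is $2$-connected and claw-free, counting adjacencies between $Z$ and these components gives $c(Z)\leq|Z|$ for $Z\neq\emptyset$. So $J_H$ has height $h-1$ and multiplicity $h$. In particular, $\widetilde\Gamma$ has exactly $n$ minimum vertex covers, each of size $n-1$.

Let $A_1,A_2$ be good necks in the middle halves of two different strips. Let $G_i$ be the side of $A_i$ which does not contain the other neck, and let $o_i$ be the corresponding end of $e_{A_i}$. We claim:
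\begin{equation}\label{cover}
\text{no minimum vertex cover of $\widetilde\Gamma$ contains both $o_1$ and $o_2$.}
\end{equation}
Let $\widetilde\Gamma_i$ be the polarization of $\ini(Q_{G_i})$. By Step 1, it has $|V(G_i)|\geq N/4$ minimum covers. The other end of $e_{A_i}$ is a leaf of $\widetilde\Gamma_i$, and in a cover it can be replaced by $o_i$. So at least $N/8$ of these covers contain $o_i$.

The graphs $\widetilde\Gamma_i\setminus\{e_{A_i}\}$ are disjoint, and they are joined to the rest of $\widetilde\Gamma$ only by the edges $e_{A_i}$. In a minimum cover containing $o_1$ and $o_2$, we could thus replace the parts on these two graphs independently by any of the covers just counted. This would give at least $N^2/64>n$ minimum covers, which proves \eqref{cover}.

\medskip
{\em Step 3: the variables of a column.} In the middle half of each strip choose a vertex $j$ such that the six necks $\{i,i+1\}$, $j-3\leq i\leq j+2$, are good and lie in that half. Write $e_i=\alpha_i\beta_i$ for their edges.

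For two consecutive ones among these necks, let $\Delta=\{i,i+1,i+2\}$ and $\ini(Q_\Delta)=\{e_i,g,e_{i+1}\}$. By Step 1, the edges $g,e_{i+1}$ avoid $\alpha_i$, and the edges $e_i,g$ avoid $\beta_{i+1}$. If $\beta_i=\alpha_{i+1}$, then $g$ avoids this vertex too, as it has degree two. This contradicts the connectedness of $\ini(Q_\Delta)$. Hence $g=\beta_i\alpha_{i+1}$, and the $e_i$ are alternate edges of a path.

Let $|i-j|\leq1$, and let $P_i$ be the span of the original variables $x_i,y_i$ of the vertex $i$. The initial monomial of any quadric in the ideal $(P_i)$ is divisible by one of the two variables in $\ini(P_i)$. So one of these lies in $e_{i-1}$ and the other in $e_i$. The span of $f_{i,i+1}$ and $f_{i,i+2}$ has, besides $e_i$, the initial monomial $e_{i+1}$ or $\beta_i\alpha_{i+1}$. This forces $\beta_i\in\ini(P_i)$. By symmetry,
\[
\ini(P_i)=\{\alpha_{i-1},\beta_i\}.
\]

\medskip
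{\em Step 4: points of the projective line.} For $p=(\lambda:\mu)\in\PP^1(K)$, put $\ell_p(v)=\lambda x_v+\mu y_v$. We say that $p$ \emph{points left} on a strip if $\ini\ell_p(j)=\alpha_{j-1}$, and that it \emph{points right} if $\ini\ell_p(j)=\beta_j$. Exactly one line in $P_j$ has the smaller initial variable. Hence, on each strip, one direction is taken by exactly one point $p$, and the other direction by all remaining points.

The ideal $L_p=(\ell_p(v):v\in V(G))$ contains the prime $P_\emptyset$ of $J$. The initial ideal of a prime is equidimensional \cite{KS}. So $\ini(L_p)$, which is generated by $n$ variables, contains a minimal prime of $\ini(P_\emptyset)$ of height $n-1$. In other words, all but one of these $n$ variables form a minimum vertex cover $C_p$ of $\widetilde\Gamma$.

Suppose that $p$ points right on a strip. Since $f_{j-1,j}\in(\ell_p(j-1),\ell_p(j))$, the edge $e_{j-1}$ is divisible by one of the two initial variables. This gives $\ini\ell_p(j-1)=\beta_{j-1}$. Hence $C_p$ contains $\beta_{j-1}$ or $\beta_j$. Similarly, if $p$ points left, then $C_p$ contains $\alpha_{j-1}$ or $\alpha_j$. By \eqref{cover}, there are no two strips on each of which $p$ points away from the other.

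For each leaf $z$ of $T$, choose a point $p_z$ which points towards $z$ on the strip ending at $z$. Then $p_z$ points towards $z$ on every strip. The points $p_z$ are therefore distinct, and $T$ has at most $|\PP^1(K)|$ leaves. If $T$ had an edge joining two inner nodes, there would be at least two leaves on each side of it. Both directions on its strip would then be taken by at least two points, which is impossible. So $T$ is a star, and the proof of Theorem~\ref{notLG} is complete. \qed

\medskip

The proof needs long strips, so it does not determine all LG-quadratic binomial edge ideals. Also, Proposition~\ref{nofiltration} concerns only filtrations by variables. We leave both points open.

\begin{Question}
For which tree-closed graphs $G$ is $S/J_G$ LG-quadratic? For which does it have a Koszul filtration by arbitrary linear forms?
\end{Question}

\end{document}
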